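\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\id}{{\sf id}}
\newcommand{\Aut}{{\rm Aut}}
\numberwithin{equation}{section}

\title{A short proof of Arosio's theorem on the stable subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arosio's structure theorem for the stable subset and the pre-models of a univalent self-map of a cocompact Kobayashi hyperbolic manifold. We define two maps, from a class of orbits to the manifold and back, and one inequality for the Kobayashi distance shows that their composition is the identity of the class. The retract, the automorphism and the universal morphism are then given by explicit formulas.
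\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A classical way to study the backward iteration of a holomorphic self-map $f\colon X\to X$ of a complex manifold is to compare it with the iteration of an automorphism. A {\sl pre-model} for $f$ consists of a complex manifold $Q$, a holomorphic map $t\colon Q\to X$ and an automorphism $\vartheta$ of $Q$ with $f\circ t=t\circ\vartheta$. We write it $(Q,t,\vartheta)$, and call it {\sl injective} when $t$ is. In the unit disc $\D$, Poggi-Corradini \cite{PC} attached a pre-model to each repelling boundary fixed point. Ostapyuk \cite{O} obtained one-dimensional pre-models at isolated repelling points of the ball, and asked for pre-models of the largest possible dimension. Arosio \cite{Ar1} constructed such pre-models for univalent maps of a large class of manifolds.

To state his result, let $k_X$ be the Kobayashi distance. We call $X$ {\sl cocompact} if $X/\Aut(X)$ is compact. A {\sl backward orbit} is a sequence $(x_n)_{n\geq0}$ with $f(x_{n+1})=x_n$. Its {\sl backward $m$-step} is the non-decreasing limit
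$$\sigma_m\coloneqq\lim_{n\to\infty}k_X(x_n,x_{n+m}),$$
and it has {\sl bounded step} if $\sigma_1<\infty$. When $f$ is univalent the orbit is determined by $x_0$, and we write $\sigma_m(x_0)$. The starting points of the backward orbits with bounded step form the {\sl stable subset} $\mathcal S(f)$. A set $\Sigma$ is {\sl completely invariant} if it contains $f(\Sigma)$ and $f^{-1}(\Sigma)$. Finally, the {\sl divergence rate} \cite{AB} of a holomorphic self-map $\tau$ of a manifold $Z$ is
$$c(\tau)\coloneqq\lim_{m\to\infty}\frac{k_Z(z,\tau^m(z))}{m}.$$
The limit exists by subadditivity, and is independent of $z\in Z$ by the triangle inequality.

\begin{theorem}[Arosio {\cite[Theorem 1.5]{Ar1}}]\label{main}
Let $f$ be a univalent self-map of a cocompact Kobayashi hyperbolic manifold $X$. There is a partition $\mathcal S(f)=\bigsqcup_{j\in J}\Sigma_j$ into completely invariant sets, and for each $j\in J$ an injective pre-model $(Z_j,g_j,\tau_j)$, with the following properties.
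\begin{enumerate}
\item $Z_j$ is a holomorphic retract of $X$, and $g_j\colon Z_j\to X$ is an injective holomorphic immersion with image $\Sigma_j$. Thus $\Sigma_j$ is an immersed complex submanifold.
\item For all $x\in\Sigma_j$ we have $c(\tau_j)=\lim_{m\to\infty}\sigma_m(x)/m$.
\item If $(Q,t,\vartheta)$ is a pre-model with $t(Q)\cap\Sigma_j\neq\varnothing$, then there is a unique holomorphic map $\eta\colon Q\to Z_j$ such that $g_j\circ\eta=t$ and $\eta\circ\vartheta=\tau_j\circ\eta$:
$$\xymatrix{Q\ar[r]^{\eta}\ar[d]_{\vartheta}\ar@/^1.4pc/[rr]^{t}& Z_j\ar[r]^{g_j}\ar[d]^{\tau_j}& X\ar[d]^{f}\\
Q\ar[r]^{\eta}& Z_j\ar[r]^{g_j}& X.}$$
\end{enumerate}
\end{theorem}

\begin{remark}
Property (3) is the universal property proved in \cite[Proposition 3.21]{Ar1} (we follow the numbering of the arXiv version). The introduction of that version announces instead an injective morphism $Z_j\to Q$. This is a slip. For $f(z)=z/2$ on $\D$ the stable subset is $\{0\}$, so $Z_j$ is a point, and no morphism goes from it to the pre-model $(\C,\,t\equiv0,\,w\mapsto w+1)$, since the translation has no fixed point. In (3), the map $\eta$ is injective exactly when $t$ is. If $t$ is injective and $t(Q)=\Sigma_j$, then $\eta$ is a holomorphic bijection, hence a biholomorphism, and $\eta^{-1}$ is the announced morphism.
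\end{remark}

The proof in \cite{Ar1} adapts to the decreasing intersection $\bigcap_n f^n(X)$ the method of Forn\ae ss and Sibony \cite{FS} for increasing unions. The iterates are rescaled by automorphisms, and two successive extractions give maps $g=\lim g_n$ and $\alpha=\lim g_n^{-1}\circ g$. Separate arguments then identify the image of $g$, show that $\alpha$ is idempotent, show that $g$ is injective and of full rank on $\alpha(X)$, and establish the universal property and the formula for the distance \cite[Lemmas 2.9, 2.11, 2.13, Propositions 2.14, 2.22]{Ar1}. In \cite{Ar2} Arosio removed univalence. There too the retract is built first, and is afterwards identified with a class of backward orbits. Variants and applications are given in \cite{AAG,AG}.

We go in the opposite direction, and begin by mapping the class of orbits into $X$. It is convenient to continue each backward orbit by forward iteration, so we let
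$$\Orb\coloneqq\{y=(y_n)_{n\in\Z}\in X^{\Z}\colon f(y_{n+1})=y_n\ \text{for all }n\},\qquad
d(y,y')\coloneqq\sup_{n\in\Z}k_X(y_n,y'_n).$$
The terms of the supremum are non-decreasing, so $d(y,y')$ is also their limit as $n\to+\infty$. The condition $d(y,y')<\infty$ is an equivalence relation, which divides $\Orb$ into {\sl classes}. A map $T$ from a complex manifold to $\Orb$ is called {\sl holomorphic} if all its components $T_n$ are.

\begin{theorem}\label{key}
Let $f$ be a holomorphic self-map of a cocompact Kobayashi hyperbolic manifold $X$, and let $C\subset\Orb$ be a class. There exist a map $H\colon C\to X$ and a holomorphic map $G\colon X\to C$ such that:
\begin{enumerate}
\item[(a)] $G\circ H=\id_C$;
\item[(b)] $k_X(H(y),H(y'))=d(y,y')$ for all $y,y'\in C$;
\item[(c)] if $T\colon Q\to C$ is holomorphic, then so is $H\circ T$, and $d(H\circ T)(v)=0$ for every tangent vector $v$ such that $dT_n(v)=0$ for all $n\geq0$.
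\end{enumerate}
\end{theorem}

Properties (b) and (c) are immediate from the definition of $H$. The rest is contained in the inequality
$$d(G(z),y)\leq k_X(z,H(y)),$$
which is the Schwarz--Pick inequality passed to the limit. It replaces the separate arguments listed above: the retraction is $H\circ G$, and $\tau$, $\tau^{-1}$ and $\eta$ are all compositions with $H$. Univalence enters only in the last step, so the existence of canonical pre-models for arbitrary holomorphic maps \cite[Theorem 7.5]{Ar2} is proved on the way.

Several ingredients are borrowed. The rescaling and the limit defining $G$ come from \cite{FS,Ar1,Ar2}, and the classes of orbits with their shift from \cite{Ar2}. The limit defining $H$ appears in \cite[Remark 2.10]{Ar1}, as a consequence of the construction of $\alpha$. Limits along an ultrafilter are a standard tool of metric geometry \cite[Chapter I.5]{BH}. Our contribution is to use them to define $H$ at the outset, and to derive the theorem from the inequality above.

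Theorem \ref{key} is proved in Section \ref{classes} and Theorem \ref{main} in Section \ref{premodels}. Section \ref{intersections}, which is not needed for these proofs, recovers Arosio's theorem on decreasing intersections from the same two maps.

\section{The complex structure of a class of orbits}\label{classes}

All manifolds are connected. From now on $X$ is Kobayashi hyperbolic and cocompact, $k\coloneqq k_X$, and $K\subset X$ is a compact set with $\Aut(X)\cdot K=X$. Apart from Montel's theorem, we use the following classical facts.
\begin{enumerate}
\item[(F1)] The Kobayashi pseudodistance of a manifold is finite and continuous, and holomorphic maps do not increase it. The distance $k$ induces the topology of $X$ \cite[Chapter 3]{Kob}.
\item[(F2)] $X$ is complete hyperbolic, that is, its closed balls are compact \cite[Lemma 2.1]{FS}.
\item[(F3)] If $\rho\colon X\to X$ is holomorphic and $\rho\circ\rho=\rho$, then the {\sl holomorphic retract} $Z=\rho(X)$ is a closed complex submanifold \cite[Lemma 2.1.28]{A}. Applying (F1) to $\rho$ and to the inclusion gives $k_Z=k$ on $Z$.
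\item[(F4)] An injective holomorphic map between manifolds of equal dimension has invertible differential at every point \cite[Chapter I]{R}.
\end{enumerate}

Fix a non-principal ultrafilter $\omega$ on $\N$. Recall that $\lim_\omega p_n=p$ means that $\{n\colon p_n\in U\}\in\omega$ for every neighborhood $U$ of $p$. Such limits ignore finitely many terms, extend ordinary limits, commute with continuous maps and preserve weak inequalities. They always exist in a compact Hausdorff space. By (F2), every bounded sequence in $X$ has an $\omega$-limit. In this language Montel's theorem reads as follows.

\begin{lemma}\label{montel}
Let $u_n\colon Q\to X$ be holomorphic maps such that $(u_n(q))$ is bounded for every $q\in Q$. Then the pointwise limit $u\coloneqq\lim_\omega u_n$ is holomorphic, and $du(v)=\lim_\omega du_n(v)$ for every tangent vector $v$.
\end{lemma}
\begin{proof}
Fix $q\in Q$. Choose $r>0$ such that the closed ball $B$ of center $u(q)$ and radius $2r$ lies in a chart with values in $\C^N$, and let $U\coloneqq\{k_Q(q,\cdot)<r\}$. The indices $n$ with $k(u_n(q),u(q))<r$ form a set in $\omega$, and for them $u_n(U)\subset B$. By Montel's theorem these restrictions lie in a compact subset of ${\rm Hol}(U,\C^N)$. Hence they converge along $\omega$ locally uniformly, and so with their derivatives, to a holomorphic map. This map is $u|_U$.
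\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $x\in C$, and for each $n\geq0$ choose $\varphi_n\in\Aut(X)$ with $\varphi_n(x_n)\in K$. For $y\in C$, $z\in X$ and $m\in\Z$ set
$$H(y)\coloneqq\lim_{n\to\omega}\varphi_n(y_n),\qquad
G_m(z)\coloneqq\lim_{n\to\omega}f^{n-m}(\varphi_n^{-1}(z)).$$

The first limit exists because $\varphi_n(y_n)$ is within distance $d(x,y)$ of $K$. Each $\varphi_n$ is an isometry, so $k(H(y),H(y'))=\lim_\omega k(y_n,y'_n)=d(y,y')$, which is (b). Since $H\circ T=\lim_\omega\varphi_n\circ T_n$, Lemma \ref{montel} gives (c).

For the second limit, let $n\geq\max\{m,0\}$. Since $y_m=f^{n-m}(y_n)$, by (F1) we have
\begin{equation}\label{pick}
k\big(f^{n-m}(\varphi_n^{-1}(z)),\,y_m\big)\leq k\big(z,\varphi_n(y_n)\big).
\end{equation}
The right-hand side is bounded in $n$, so $G_m$ is well defined, and it is holomorphic by Lemma \ref{montel}. Continuity of $f$ gives $f\circ G_{m+1}=G_m$, so $G\coloneqq(G_m)_{m\in\Z}$ takes values in $\Orb$. In \eqref{pick} take the $\omega$-limit in $n$, and then the supremum over $m$:
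\begin{equation}\label{adjoint}
d(G(z),y)\leq k(z,H(y)),\qquad z\in X,\ y\in C.
\end{equation}
The right-hand side is finite, so $G(z)\in C$. It vanishes for $z=H(y)$, so $G(H(y))=y$.
\end{proof}

\section{From classes to pre-models}\label{premodels}

Let $\pi\colon\Orb\to X$ be the projection $y\mapsto y_0$, and let $F\colon\Orb\to\Orb$ be the shift, defined by $F(y)_n\coloneqq f(y_n)=y_{n-1}$. Then $\pi\circ F=f\circ\pi$, and the backward $m$-step of $y$ is
\begin{equation}\label{step}
\sigma_m(y)=d(y,F^m(y)).
\end{equation}
The shift is a bijection preserving $d$, so it permutes the classes.

\begin{definition}
A class $C$ is {\sl invariant} if $F(C)=C$.
\end{definition}

By \eqref{step}, an orbit has bounded step if and only if its class is invariant.

\begin{proposition}\label{model}
Let $f\colon X\to X$ be holomorphic, let $C$ be an invariant class, and let $G,H$ be given by Theorem \ref{key}. Set
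$$Z\coloneqq H(C),\qquad g\coloneqq\pi\circ G|_Z,\qquad \tau\coloneqq H\circ F\circ G|_Z.$$
\begin{enumerate}
\item $Z$ is a holomorphic retract of $X$, the map $G|_Z\colon Z\to C$ is bijective, and $(Z,g,\tau)$ is a pre-model for $f$.
\item For all $y\in C$ we have $c(\tau)=\lim_{m\to\infty}\sigma_m(y)/m$.
\item Let $(Q,t,\vartheta)$ be a pre-model such that the orbit $T(q)\coloneqq(t(\vartheta^{-n}(q)))_{n\in\Z}$ lies in $C$ for some $q\in Q$. Then there is a unique holomorphic map $\eta\colon Q\to Z$ with $g\circ\eta=t$ and $\eta\circ\vartheta=\tau\circ\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the proof we denote composition by juxtaposition.

(1) The map $\rho\coloneqq HG$ is holomorphic by (c). By (a) it satisfies $\rho\rho=\rho$ and $\rho H=H$, so it is a retraction onto $Z$, and $G|_Z\colon Z\to C$ is a bijection with inverse $H$. Hence $\tau$ is a bijection of $Z$, and $\tau^m=HF^mG|_Z$ for all $m\in\Z$. The components of $F^mG$ are the holomorphic maps $G_{n-m}$, so (c) shows that $\tau$ and $\tau^{-1}$ are holomorphic. Finally $g\tau=\pi FG|_Z=fg$.

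(2) Let $z\coloneqq H(y)$. By (F3), (b) and \eqref{step},
$$k_Z(z,\tau^m(z))=k\big(H(y),H(F^m(y))\big)=d(y,F^m(y))=\sigma_m(y).$$
Divide by $m$ and let $m\to\infty$.

(3) The map $T\colon Q\to\Orb$ is holomorphic, and satisfies $\pi T=t$ and $T\vartheta=FT$. By (F1) we have $d(T(q),T(q'))\leq k_Q(q,q')<\infty$ for all $q'\in Q$, so $T(Q)\subset C$. The map $\eta\coloneqq HT$ is holomorphic by (c), and by (a)
$$g\eta=\pi T=t,\qquad \tau\eta=HFT=HT\vartheta=\eta\vartheta.$$
If $\eta'$ satisfies the same two identities, then $G_n\eta'=g\tau^{-n}\eta'=t\vartheta^{-n}$ for all $n\in\Z$. Thus $G\eta'=T$, and $\eta'=HT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(C_j)_{j\in J}$ be the invariant classes, let $\Sigma_j\coloneqq\pi(C_j)$, and let $(Z_j,g_j,\tau_j)$ be the pre-model that Proposition \ref{model} attaches to $C_j$. Since $f$ is injective, so is $\pi$. Therefore the sets $\Sigma_j$ partition $\mathcal S(f)$, and $g_j$ is injective with image $\Sigma_j$. From $F(C_j)=C_j$ we get $f(\Sigma_j)=\Sigma_j$, and then $f^{-1}(\Sigma_j)=\Sigma_j$ by injectivity. Properties (2) and (3) follow from those of Proposition \ref{model}, because $t(q)=\pi(T(q))$ lies in $\Sigma_j$ only if $T(q)\in C_j$.

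It remains to check that $g_j$ is an immersion. Let $G,H$ be the maps of the class $C_j$, and let $v$ be a tangent vector to $Z_j$ with $dg_j(v)=dG_0(v)=0$. Since $G_0=f^n\circ G_n$, (F4) gives $dG_n(v)=0$ for all $n\geq0$. By (c), $d(H\circ G)(v)=0$. But $H\circ G$ is the identity on $Z_j$, so $v=0$.
\end{proof}

\section{Decreasing intersections}\label{intersections}

Section \ref{classes} uses the iterates $f^{n-m}$ only as a family of holomorphic maps satisfying the composition law. Its argument therefore also yields \cite[Theorem 1.8]{Ar1}. We write $\kappa$ for the Kobayashi metric.

\begin{corollary}[Arosio]
Let $X=X_0\supset X_1\supset\cdots$ be domains biholomorphic to $X$. Their intersection $\Lambda$ is a disjoint union of sets $g(Z)$, where $Z$ is a holomorphic retract of $X$ and $g\colon Z\to X$ is an injective holomorphic immersion. Every holomorphic map $t\colon Q\to X$ whose image lies in $\Lambda$ and meets $g(Z)$ factors holomorphically through $g$. Moreover $g^*k_{X_n}\nearrow k_Z$ and $g^*\kappa_{X_n}\nearrow\kappa_Z$.
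\end{corollary}
\begin{proof}
Choose biholomorphisms $\psi_n\colon X\to X_n$ for $n\geq1$, and put $\psi_n=\id$ for $n\leq0$. In the definition of $\Orb$ and in the proof of Theorem \ref{key}, replace $f^{n-m}$ by $\psi_m^{-1}\circ\psi_n$. The orbits are now the sequences $(\psi_n^{-1}(p))$ with $p\in\Lambda$, so $\pi\colon\Orb\to\Lambda$ is a bijection and $d(y,y')=\lim_n k_{X_n}(y_0,y'_0)$.

Given a class $C$, set $Z\coloneqq H(C)$ and $g\coloneqq G_0|_Z$. As before, (a) and (c) show that $H\circ G$ is a holomorphic retraction onto $Z$, that $g$ is a bijection onto $\pi(C)$, and that $g$ is an immersion, since $G_0=\psi_n\circ G_n$. The map $T\coloneqq(\psi_n^{-1}\circ t)_n$ is holomorphic and its image meets $C$, so $T(Q)\subset C$ by (F1), and $t=g\circ H\circ T$. The limit of the distances is given by (b) and (F3). Finally, the metric of a complete hyperbolic manifold is continuous \cite[Section 3.5]{Kob}, so for $v$ tangent to $Z$ Lemma \ref{montel} gives
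$$\lim_\omega\kappa_{X_n}(dg(v))=\lim_\omega\kappa_X\big(d(\varphi_n\circ G_n)(v)\big)=\kappa_X(v)=\kappa_Z(v),$$
the last equality because $Z$ is a retract. The sequence on the left is non-decreasing, so its $\omega$-limit is its limit.
\end{proof}

\end{document}
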